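\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\epsv}{\boldsymbol{\epsilon}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\vv}{\mathbf{v}}

\title{Inferential Privacy Guarantees by Deleting One Individual at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the rows of a database are correlated, a differentially private computation can reveal more about an individual than its privacy parameter suggests. Ghosh and Kleinberg proved that this loss is controlled when the correlations are weak: if the influence matrix $\Gamma$ of the prior has spectral norm less than $1$, then differential privacy parameters $\epsv$ yield inferential privacy parameters at most $2(I-\Gamma)^{-1}\epsv$. Their proof develops a multiplicative version of Dobrushin's comparison theory.

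We give a short, self-contained proof by induction on the number of individuals. Deleting an individual increases the privacy parameters and the influences by no more than one step of Gaussian elimination would, and when one individual remains the two notions of privacy coincide. The proof removes the factor $2$, and the resulting constant is optimal. The same induction proves Ghosh and Kleinberg's other theorem, on positively affiliated priors, without invoking the FKG inequality.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The people in a dataset are often relatives, friends or neighbors, so that evidence about some of them is also evidence about the others. Differential privacy~\cite{DMNS} limits the effect of one person's row on a computation. It does not by itself limit what an observer who knows the correlations can conclude about that row. Ghosh and Kleinberg~\cite{GK} showed that the first kind of guarantee does yield the second when the correlations are weak. In this paper we look for an elementary explanation of their theorem.

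\paragraph{Inferential privacy.}
An individual's \emph{inferential privacy} parameter $\nu_i$ is the largest change that the output can cause in the observer's log-odds between two values of her data. For independent rows it is at most her differential privacy parameter $\eps_i$~\cite{KS}. For correlated rows, Ghosh and Kleinberg record the influence of individual $j$ on individual $i$ in a matrix $\Gamma=(\gamma_{ij})$. Their \emph{bounded affiliation} theorem~\cite[Theorem~4.2]{GK} states that if $\Gamma$ has spectral norm less than $1$, then
\begin{equation}\label{eq:gk}
  \nu_i \le 2\bigl((I-\Gamma)^{-1}\epsv\bigr)_i ,
\end{equation}
and that $\nu_i\le 2\eps_i/\delta$ if $\Gamma\epsv\le(1-\delta)\epsv$ coordinatewise for some $\delta>0$.

\paragraph{Deleting an individual.}
Suppose that we care about individual $1$, whom we call Athena as in~\cite{GK}, and that the database also contains individuals $2$ and $3$. Delete row $3$, and let the mechanism invent a replacement by sampling from the prior, conditional on rows $1$ and $2$. Athena's data and the output have the same joint distribution as before, so her inferential privacy is unchanged.

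Two other things do change. Athena's row now affects the output through the invented row, and her differential privacy parameter may grow from $\eps_1$ to at most $\eps_1+\gamma_{13}\eps_3$. Also, influence that used to pass through individual $3$ is now direct, and $\gamma_{12}$ may grow to at most $\gamma_{12}+\gamma_{13}\gamma_{32}$. These are exactly the coefficients obtained by eliminating the unknown $v_3$ from the linear system $\vv=\epsv+\Gamma\vv$.

\paragraph{Our results.}
Theorem~\ref{thm:ba} shows that every nonnegative solution of $\epsv+\Gamma\vv\le\vv$ bounds the inferential privacy parameters. Substituting $\vv=(I-\Gamma)^{-1}\epsv$ and $\vv=\epsv/\delta$ gives both assertions of the bounded affiliation theorem, for arbitrary finite alphabets, with $1$ in place of $2$. The constant $1$ is optimal for every $\delta\in(0,1)$ (Appendix~\ref{app:tight}).

The bounded affiliation theorem is our main subject. The other main result of~\cite{GK} identifies the worst mechanism for a positively affiliated prior, and its original proof is already a short deduction from the FKG inequality~\cite{FKG}. In \S\ref{sec:pa} we show that our induction proves it from first principles as well.

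\paragraph{Techniques.}
The proof of~\eqref{eq:gk} in~\cite[Appendix~B]{GK} compares the posterior with the prior. It establishes a correlation inequality by a two-variable optimization, introduces a class of ``multiplicative estimates'', shows that an affine map preserves the class, and iterates this map to its fixed point. A separate smoothing argument is then needed, because the resulting estimate is vacuous for indicator functions.

We keep one ingredient of that proof, an inequality for averaging over a single row, and reprove it with a short covariance calculation (Lemma~\ref{lem:avg}). The rest is replaced by one observation: \emph{the reciprocal $1/\Pr(x_i\mid\x_{-i})$ transforms under deletion by the same averaging as the mechanism does} (Lemma~\ref{lem:del}). A single inequality therefore controls both the new mechanism and the new prior, and the proof ends after $n-1$ deletions.

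\paragraph{Related work.}
Lemma~\ref{lem:avg}, with the coefficient $\gamma_{kj}$, appears in the proof of~\cite[Lemma~B.2]{GK}, where it is modeled on an inequality of Gross~\cite{Gross}. Its analytic core is~\cite[Lemma~B.1]{GK}, which can be viewed as a weak form of Birkhoff's contraction theorem~\cite{Birkhoff}. Single-site inequalities of this kind are traditionally applied infinitely often to a fixed distribution, as in the usual proofs of Dobrushin's theorem~\cite{Dobrushin}; see~\cite{RFS} for a systematic account.

The closest recent argument that we know is in a paper on entropy factorization~\cite[Lemma~6.2]{Block}. It bounds the oscillations of the logarithm of a conditional expectation by proving a single-site inequality through exponential tilting, following a weighted sum of oscillations through repeated sweeps of the Gibbs sampler, and passing to the limit. That method can also be adapted to prove~\eqref{eq:gk}. Our proof shares its single-site step, but visits each row once and needs no Markov chain or convergence argument.

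Integrating out one variable at a time is itself an old idea. Otto and Reznikoff~\cite{OR} use it, with a similar update of an interaction matrix, to prove logarithmic Sobolev inequalities for continuous spins. It is also standard for affiliated variables~\cite{KR,MW}, and the monotonicity facts reproved in \S\ref{sec:pa} are classical. In the privacy literature, Yang, Sato and Nakagawa~\cite{YSN} consider observers who know some of the rows, and Li, Ren, Yang and Yang~\cite{LRYY} give a chain rule for the leakage of noisy linear queries as rows are removed from the observer's knowledge. Lange et al.~\cite{LGPS} bound the leakage of differentially private mechanisms under Gaussian and Markov priors.

\section{Defining Inferential Privacy and Deletion}
\label{sec:def}

The model is that of~\cite{GK}. A database $\x=(x_1,\dots,x_n)$, with entries in a finite set $X$, is drawn from a prior $\mu$ and given to a randomized mechanism $\M$. We write $\x_{-i}$ for $\x$ without its $i$th entry, $\mu(\x_{-i})$ for the corresponding marginal probability, and $\x\sim_i\x'$ when $\x_{-i}=\x'_{-i}$. For a positive function $f$, put
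\[
  \rho_i(f)=\max\{\ln f(\x)-\ln f(\x') : \x\sim_i\x'\}.
\]

\paragraph{Differential privacy.}
Given $\epsv\in[0,\infty)^n$, the mechanism is \emph{$\epsv$-differentially private} if, for every set $S$ of outcomes, the function $p(\x)=\Pr(\M(\x)\in S)$ satisfies $p(\x)\le e^{\eps_i}p(\x')$ whenever $\x\sim_i\x'$. Thus if $S$ has positive probability, then $p$ is positive everywhere and $\rho_i(p)\le\eps_i$ for all $i$.

\paragraph{Inferential privacy.}
By Bayes' rule, observing $\M(\x)\in S$ multiplies the odds of $x_a=z$ against $x_a=z'$ by
\begin{equation}\label{eq:ratio}
  \frac{\E[p\mid x_a=z]}{\E[p\mid x_a=z']}.
\end{equation}
The \emph{inferential privacy parameter} $\nu_a$ is the supremum of the logarithm of~\eqref{eq:ratio} over all $S,z,z'$ of positive probability.

\paragraph{Deletion.}
Suppose that $\mu$ is a positive distribution on a product $X_1\times\dots\times X_n$. To \emph{delete} individual $k$ is to replace $\mu$ by the marginal distribution $\bar\mu$ of $\x_{-k}$, and a function $f$ by
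\[
  \tau f(\x_{-k})=\E[f\mid\x_{-k}].
\]
A bar will mark any quantity defined from $\bar\mu$ instead of $\mu$. By the tower property, deleting everyone except $a$, one after another, turns $f$ into $\E[f\mid x_a]$. To follow the prior through this process we use the functions
\[
  r_i(\x)=\frac{1}{\mu(x_i\mid\x_{-i})}=\frac{\mu(\x_{-i})}{\mu(\x)}.
\]

\begin{lemma}\label{lem:del}
If individual $k$ is deleted, then $\bar r_i=\tau r_i$ for all $i\ne k$.
\end{lemma}

\begin{proof}
$\displaystyle
  \tau r_i(\x_{-k})
  =\sum_{x_k}\frac{\mu(\x)}{\mu(\x_{-k})}\cdot\frac{\mu(\x_{-i})}{\mu(\x)}
  =\frac{\mu(\x_{-i,-k})}{\mu(\x_{-k})}
  =\bar r_i(\x_{-k}).$
\end{proof}

\section{Bounded Affiliation Distributions}
\label{sec:ba}

In this section we prove the main theorem. Let $X_i\subseteq X$ denote the support of $x_i$.

\begin{definition}[\cite{GK}]\label{def:inf}
The \emph{multiplicative influence matrix} $\Gamma=(\gamma_{ij})$ has zero diagonal, and for $i\ne j$,
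\[
  e^{2\gamma_{ij}}=\max\left\{
  \frac{\Pr(x_i\in U\mid\x_{-i})}{\Pr(x_i\in U\mid\x'_{-i})}
  \;:\; \emptyset\ne U\subseteq X_i,\ \x_{-i}\sim_j\x'_{-i}\right\}.
\]
\end{definition}

The definition presupposes a conditional distribution of $x_i$ for every $\x_{-i}\in\prod_{j\ne i}X_j$.\footnote{Any choice on events of probability zero is allowed. One cannot simply omit those events from the maximum: three identical bits would then have $\Gamma=0$ and worst-case inferential privacy $3\eps$, contradicting~\eqref{eq:gk}.} If the influences are finite, the support of this conditional distribution does not change when one entry of $\x_{-i}$ changes, so it always equals $X_i$. Changing entries one at a time, we see that $\mu$ is positive on $X_1\times\dots\times X_n$, and we restrict all functions to this set. The maximum in the definition is attained by a singleton $U$, so
\begin{equation}\label{eq:gamma}
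  2\gamma_{ij}=\rho_j(r_i)\qquad(i\ne j).
\end{equation}

\begin{theorem}\label{thm:ba}
Let $\mu$ have finite influences and let $\M$ be $\epsv$-differentially private. If $\vv\ge0$ satisfies $\epsv+\Gamma\vv\le\vv$ coordinatewise, then $\nu_a\le v_a$ for every $a$. In particular:
\begin{enumerate}
\item[(a)] If $\Gamma$ has spectral norm (or merely spectral radius) less than $1$, then $\nu_a\le\bigl((I-\Gamma)^{-1}\epsv\bigr)_a$.
\item[(b)] If $\Gamma\epsv\le(1-\delta)\epsv$ for some $\delta>0$, then $\nu_a\le\eps_a/\delta$.
\end{enumerate}
\end{theorem}

The proof uses one inequality.

\begin{lemma}\label{lem:avg}
If individual $k$ is deleted, then for every positive $f$ and every $j\ne k$,
\[
  \rho_j(\tau f)\le\rho_j(f)+\min\{\gamma_{jk},\gamma_{kj}\}\,\rho_k(f).
\]
\end{lemma}

\begin{proof}
Put $\gamma=\min\{\gamma_{jk},\gamma_{kj}\}$ and fix two values $\y\sim_j\y'$ of $\x_{-k}$. For $z\in X_k$, let
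\[
  A(z)=\ln f(z,\y),\qquad B(z)=\ln\frac{\mu(z,\y')}{\mu(z,\y)}.
\]
The values of $A$ lie in an interval of length $\rho_k(f)$. The definitions of $r_j$ and $r_k$ give two expressions for $B$:
\[
  B(z)=\ln r_j(z,\y)-\ln r_j(z,\y')
      =\ln\frac{\bar\mu(\y')}{\bar\mu(\y)}+\ln\frac{r_k(z,\y)}{r_k(z,\y')}.
\]
By~\eqref{eq:gamma}, each term of the first varies with $z$ by at most $2\gamma_{jk}$, and the second is within $2\gamma_{kj}$ of a constant. So the values of $B$ lie in an interval of length $4\gamma$.

Take expectations over $z\sim\mu(\cdot\mid\y)$, and let $F(s,t)=\ln\E[e^{sA+tB}]$. We have $\tau f(\y)=\E[e^A]$ and
\[
  \tau f(\y')=\frac{\E[f(z,\y')\,e^{B}]}{\E[e^B]}\le e^{\rho_j(f)}\,\frac{\E[e^{A+B}]}{\E[e^B]}.
\]
Since $F(0,0)=0$, it follows that
\[
  \ln\frac{\tau f(\y')}{\tau f(\y)}-\rho_j(f)
  \le F(1,1)-F(1,0)-F(0,1)
  =\int_0^1\!\!\int_0^1\partial_s\partial_tF\,ds\,dt .
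\]
The integrand is the covariance of $A$ and $B$ when the distribution of $z$ is reweighted by $e^{sA+tB}$. A random variable confined to an interval has standard deviation at most half its length, so by Cauchy--Schwarz this covariance is at most $\frac12\rho_k(f)\cdot2\gamma=\gamma\rho_k(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ba}]
Fix a set $S$ of positive probability and let $p(\x)=\Pr(\M(\x)\in S)$. By hypothesis,
\begin{equation}\label{eq:inv}
  \rho_i(p)+\sum_j\gamma_{ij}v_j\le v_i\qquad\text{for every individual } i.
\end{equation}
We claim that~\eqref{eq:inv} survives the deletion of any individual $k$. Apply Lemma~\ref{lem:avg} to $p$ and to $r_i$. In view of Lemma~\ref{lem:del} and~\eqref{eq:gamma}, this gives
\[
  \rho_i(\tau p)\le\rho_i(p)+\gamma_{ik}\rho_k(p),
  \qquad
  \bar\gamma_{ij}\le\gamma_{ij}+\gamma_{ik}\gamma_{kj}
  \qquad(i,j\ne k),
\]
where the second inequality is trivial if $i=j$. Hence
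\[
  \rho_i(\tau p)+\sum_{j\ne k}\bar\gamma_{ij}v_j
  \;\le\;\rho_i(p)+\sum_{j\ne k}\gamma_{ij}v_j
      +\gamma_{ik}\underbrace{\Bigl(\rho_k(p)+\sum_{j\ne k}\gamma_{kj}v_j\Bigr)}_{\le\,v_k}
  \;\le\; v_i ,
\]
as claimed. Now delete everyone except $a$. Then~\eqref{eq:inv} reads $\rho_a(\E[p\mid x_a])\le v_a$, which bounds~\eqref{eq:ratio} by $e^{v_a}$. Thus $\nu_a\le v_a$.

For (a), take $\vv=(I-\Gamma)^{-1}\epsv=\sum_{m\ge0}\Gamma^m\epsv\ge0$. For (b), take $\vv=\epsv/\delta$.
\end{proof}

\begin{remark}
Stopping early, when $a$ and a set $K$ of others remain, gives $\rho_a(\E[p\mid x_a,\x_K])\le v_a$. The same bound therefore holds against an observer who already knows the rows in $K$. This is Bayesian differential privacy in the sense of~\cite{YSN}.
\end{remark}

\section{Positively Affiliated Distributions}
\label{sec:pa}

We now run the same induction with a monotonicity property in place of~\eqref{eq:inv}. Let $X=\{0,1\}$, and assume that both values of $x_a$ have positive probability, so that~\eqref{eq:ratio} is defined.

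\begin{definition}
The prior $\mu$ is \emph{positively affiliated} if $\mu(\x\vee\x')\,\mu(\x\wedge\x')\ge\mu(\x)\,\mu(\x')$ for all $\x,\x'$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. A mechanism is \emph{maximally $z$-biased}, with distinguished set $S$, if $\Pr(\M(\x)\in S)$ is proportional to $w_z(\x)=\exp(-\sum_i\eps_i|x_i-z|)$.
\end{definition}

An $\epsv$-differentially private example is randomized response, which publishes each bit after flipping it independently with probability $1/(1+e^{\eps_i})$. Its distinguished set is $\{(z,\dots,z)\}$.

\begin{theorem}[{\cite[Theorem~3.4]{GK}}]\label{thm:pa}
Let $\mu$ be positively affiliated and $z\in\{0,1\}$. For every $\epsv$-differentially private mechanism and every set $S$ of positive probability,
\begin{equation}\label{eq:pa}
  \frac{\E[p\mid x_a=z]}{\E[p\mid x_a\ne z]}\le R_z:=\frac{\E[w_z\mid x_a=z]}{\E[w_z\mid x_a\ne z]},
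\end{equation}
with equality for a maximally $z$-biased mechanism and its distinguished set. Hence the largest possible value of $\nu_a$ is $\max\{\ln R_0,\ln R_1\}$.
\end{theorem}

\begin{proof}
Only the inequality needs proof. Complementing all bits preserves affiliation, so we may take $z=0$. Suppose first that $\mu$ is positive. Let $\pi$ be the distribution proportional to $\mu w_0$, and let $f=p/w_0$. Since $\E_\pi[f\mid x_a]=\E_\mu[p\mid x_a]/\E_\mu[w_0\mid x_a]$, we must show that $\E_\pi[f\mid x_a]$ is nondecreasing in $x_a$. We carry out deletions with respect to $\pi$, maintaining the property
\begin{equation}\label{eq:mono}
  f\text{ and all the functions }q_i(\x_{-i})=\pi(x_i=1\mid\x_{-i})\text{ are nondecreasing.}
\end{equation}
Initially $f$ is nondecreasing by differential privacy. Also $\pi$ is positively affiliated, because $\ln w_0$ is linear. Thus $\pi(1,\y')\pi(0,\y)\ge\pi(1,\y)\pi(0,\y')$ for values $\y\le\y'$ of $\x_{-i}$, which says that $q_i(\y)\le q_i(\y')$.

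Delete individual $k$. If $g$ is nondecreasing, then so is
\[
  \tau g(\y)=(1-q_k(\y))\,g(0,\y)+q_k(\y)\,g(1,\y),
\]
since raising $\y$ raises both values of $g$ and moves weight to the larger one. Apply this to $g=f$ and to $g=-1/q_i$ for $i\ne k$. On the face $x_i=1$, the function $1/q_i$ is the function $r_i$ of $\pi$, so Lemma~\ref{lem:del} gives $\tau(1/q_i)=1/\bar q_i$ there. Hence~\eqref{eq:mono} survives. Deleting everyone except $a$ shows that $\E_\pi[f\mid x_a]$ is nondecreasing.

If $\mu$ has zeros, put $\mu_\eta(\x)=\max_{\y}\mu(\y)\eta^{d(\x,\y)}$, where $0<\eta<1$ and $d$ is Hamming distance. This function is positive. It inherits the affiliation inequality from $\mu$, because
\[
  d(\x\vee\x',\y\vee\y')+d(\x\wedge\x',\y\wedge\y')\le d(\x,\y)+d(\x',\y'),
\]
as one checks in each coordinate. Apply~\eqref{eq:pa} to the normalization of $\mu_\eta$, which tends to $\mu$ as $\eta\to0$.
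\end{proof}

\section{Conclusion}

Both theorems of~\cite{GK} come from a property of the prior and the mechanism that survives the deletion of an individual. This suggests two directions for further work.

\medskip\noindent
{\bf Other families of priors:} Which other properties survive deletion and give useful guarantees? Our induction works in any order, and an order suited to the network might handle priors outside the range of Theorem~\ref{thm:ba}.

\medskip\noindent
{\bf Approximate privacy:} Ghosh and Kleinberg ask for an extension to approximate differential privacy. Lemma~\ref{lem:del} and the bound on $\bar\Gamma$ do not involve the mechanism, so the missing piece for this approach is a version of Lemma~\ref{lem:avg} that tolerates additive error.

\appendix

\section{Appendix to \S\ref{sec:ba}: Optimality of the Constant}
\label{app:tight}

Ghosh and Kleinberg use Ising models on trees to argue that their bound is tight up to a constant factor. The following variant of the mean-field Ising model shows that the constant in Theorem~\ref{thm:ba} cannot be lowered. Nothing in the body of the paper depends on it.

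\begin{proposition}
Let $0<\delta<1$ and $c<1/\delta$. There are a prior on some $\{0,1\}^n$ whose influence matrix is symmetric with row sums at most $1-\delta$, a number $\eps>0$, and an $(\eps,\dots,\eps)$-differentially private mechanism with $\nu_a>c\eps$.
\end{proposition}

\begin{proof}
Choose $\beta\in(0,1-\delta)$ with $1/(1-\beta)>c$. For $L>0$, let
\[
  G(t)=\beta L^2\bigl(\sqrt{1+t^2/L^2}-1\bigr).
\]
This function is even, satisfies $|G'|\le\beta L$ and $0\le G''\le\beta$, and increases to $\beta t^2/2$ as $L\to\infty$. For a standard normal $Z$, the ratio $\E[Z^2e^{G(Z)}]/\E[e^{G(Z)}]$ therefore tends to $1/(1-\beta)$. Fix $L$ so that it exceeds $c$. Put $\sigma_i=2x_i-1$ and $W=n^{-1/2}\sum_i\sigma_i$, and let $\mu(\x)$ be proportional to $e^{G(W)}$. This prior is invariant under permuting the bits and under complementing all of them. In particular, $\Gamma$ is symmetric.

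The conditional log-odds of $x_i$ are $\ell=G(u+n^{-1/2})-G(u-n^{-1/2})$, where $u=n^{-1/2}\sum_{j\ne i}\sigma_j$. Thus $|\ell|\le2\beta L/\sqrt n$, and flipping another bit changes $\ell$ by at most $4\beta/n$. On this range the conditional log-probabilities $-\ln(1+e^{\mp\ell})$ have slope $\frac12+o(1)$ in absolute value as $n\to\infty$. Hence $\gamma_{ij}\le(\beta+o(1))/n$, and the row sums are at most $1-\delta$ for large $n$.

Under the uniform distribution, $W$ converges in law to $Z$ and satisfies $\E[e^{\lambda W}]\le e^{\lambda^2/2}$ for all $\lambda$. Since $G$ grows at most linearly, $e^{G(W)}$ and $W^2e^{G(W)}$ are uniformly integrable. It follows that $\E_\mu[W^2]>c$ for large $n$. Fix an $n$ large enough for both conclusions.

Under randomized response with parameter $\eps$, the outcome $(1,\dots,1)$ has probability proportional to $e^{\eps\sqrt n\,W/2}$. Expanding as $\eps\to0$ and using the two symmetries of $\mu$, we obtain
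\[
  \nu_a\ge\ln\frac{\E_\mu[e^{\eps\sqrt n\,W/2}\mid x_a=1]}{\E_\mu[e^{\eps\sqrt n\,W/2}\mid x_a=0]}
  =\eps\sqrt n\,\E_\mu[\sigma_aW]+O(\eps^2)
  =\eps\,\E_\mu[W^2]+O(\eps^2).
\]
This exceeds $c\eps$ when $\eps$ is small.
\end{proof}

\end{document}
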